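\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Minimax Rate\\ for Function-on-Scalar Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Reimherr, Sriperumbudur and Kang on the
minimax rate for function-on-scalar regression over a compact manifold. The upper
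bound comes from the normal equation, two variance calculations and a quadratic
inequality. Both terms of the lower bound come from one comparison of volumes.
No assumption is added, and the bounds hold in finite samples. We also settle the
accompanying error bound for a general tuning parameter: it holds whenever that
parameter is at least of the order of the reciprocal effective sample size, and it
can fail otherwise.

\medskip
\noindent\textbf{Keywords:} Functional Data Analysis, Minimax Rate, Penalized Least
Squares, Reproducing Kernel Hilbert Space.
\end{abstract}

\section{Introduction}

Curves and surfaces are usually recorded with noise and at finitely many points. The
accuracy of an estimate then depends both on the number of subjects and on the number
of points per subject. For the mean function, the resulting passage from a
nonparametric to a parametric rate was studied by \citet{LH}, \citet{CY} and
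\citet{ZW}. More recently, \citet{GS} treated mean estimation with general spectral
regularization under fourth moment conditions, and \citet{YY} treated regression on
discretely observed functional predictors.

\citet{RSK}, hereafter RSK, considered scalar predictors and outcomes defined on a
compact manifold $\U$. Their model is
\begin{equation}\label{e:model}
Y_{ij\ell}=X_i^\top\beta_\ell(u_{ij})+\vep_{i\ell}(u_{ij})+\delta_{ij\ell},
\qquad i\le n,\quad j\le m_i,\quad \ell\le L,
\end{equation}
where $X_i\in\R^P$ holds the predictors of subject $i$, the $u_{ij}$ are random
locations, $\vep_{i\ell}$ is a random function, and $\delta_{ij\ell}$ is measurement
error. The components of $\beta_\ell$ lie in a reproducing kernel Hilbert space (RKHS)
with eigenvalues of order $k^{-2h}$. Let $m$ be the harmonic mean of the $m_i$. The
main theorem of RSK says that penalized least squares has squared $L^2$ error of order
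\begin{equation}\label{e:rate}
a_n=(nm)^{-\frac{2h}{2h+1}}+n^{-1},
\end{equation}
and that no estimator does better when the arithmetic mean of the $m_i$ is comparable
to $m$. The errors need only have bounded variances, and the eigenfunctions need not be
uniformly bounded.

The upper bound in RSK passes through two intermediate approximations to the estimator
and a scale of interpolation norms. Their lower bound uses Fano's lemma, a
Varshamov--Gilbert packing and the inverse of a within-subject covariance matrix. We
dispense with all of these. To bound the error from above we test the normal equation
against the error itself. Two random numbers then control everything, and each has a
second moment that can be computed directly. To bound it from below we observe that a
small ball fills little of a large one, and apply the Cauchy--Schwarz inequality.
Mercer's theorem is the only substantial outside result that we use.

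The ingredients have precedents. Testing against the error is a form of the basic
inequality for least squares \citep{vdG}. The closest relative of our upper bound is
the analysis of iid kernel ridge regression by \citet{LGZ}, which builds on
\citet{CDV}. Our estimate \eqref{e:D} is a weighted version of one of theirs. Where
they and \citet{GLZ} use a second order expansion of an inverse operator, we use the
scalar inequality \eqref{e:quad}. Another elementary treatment of iid ridge regression
is that of \citet{MR}, which rests on exchangeability and operator convexity. Neither
result applies directly to \eqref{e:model}, whose observations are dependent,
differently distributed and unequally weighted. Our volume comparison is a simple case
of the $\chi^2$ bounds of \citet{CGZ}, and the use of volumes in place of packings
appears in \citet{DW}.

Sections \ref{s:back} and \ref{s:est} give the assumptions and the estimator, and
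Section \ref{s:theo} states the results. Appendices \ref{a:low} and \ref{a:up} contain
the entire proof of the minimax theorem. Appendix \ref{a:gen}, which is not needed for
that theorem, deals with other values of the tuning parameter. All references to RSK
are to the arXiv version.

\section{Background and Modeling Assumptions}\label{s:back}

\subsection{Reproducing Kernel Hilbert Spaces}

Let $\mu$ be a Borel probability measure on $\U$ with full support. Norms and inner
products without a subscript are those of $L^2(\mu)$, and $|\cdot|$ is the Euclidean
norm of a vector or the Frobenius norm of a matrix. Let $K$ be a continuous symmetric
kernel with nonnegative definite Gram matrices, and let $\K$ be its RKHS.

By Mercer's theorem \citep[Section 4.5]{SC},
$K(u,s)=\sum_k\tau_kv_k(u)v_k(s)$ absolutely and uniformly, where
$\tau_1\ge\tau_2\ge\dots>0$ and the $v_k$ are continuous and orthonormal in $L^2(\mu)$.
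Moreover, $\{\sqrt{\tau_k}\,v_k\}$ is an orthonormal basis of $\K$. We write
$f\in\K^P$ as $f=\sum_kf_kv_k$ with $f_k\in\R^P$, so that $\|f\|^2=\sum_k|f_k|^2$ and
$\|f\|_\K^2=\sum_k|f_k|^2/\tau_k$. With $\kappa^2=\max_uK(u,u)$, we have for every $u$
\begin{equation}\label{e:mercer}
\sum_k\tau_kv_k(u)^2\le\kappa^2,
\qquad
|f(u)|\le\sum_k|f_k|\,|v_k(u)|\le\kappa\|f\|_\K .
\end{equation}

\subsection{Modeling Assumptions}

The following conditions are those of RSK, except that we allow $h>1/2$ where they
require $h\ge1$. The constants named in them are fixed, positive and finite.

\begin{assumption}\label{a:main}
We observe the $(Y_{ij\ell},u_{ij},X_i)$, which satisfy \eqref{e:model}. In addition:
\begin{enumerate}
\item $\tau_k\asymp k^{-2h}$ with $h>1/2$, and each component of each $\beta_\ell$
obeys $\|\beta_{\ell p}\|_\K\le M_0$.
\item The $X_i$ are nonrandom with $|X_{ip}|\le\zeta$, and the eigenvalues of
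$\Sigma_X=n^{-1}\sum_iX_iX_i^\top$ lie in $[\nu^{-1},\nu]$.
\item The $u_{ij}$ are iid with a $\mu$-density $q$ such that $q_0\le q\le q_1$, where
$q_0\le1\le q_1$.
\item The processes $\vep_{i\ell}$ are jointly measurable, centered and iid over $i$,
with $\sup_u\Var\vep_{i\ell}(u)\le M_\vep$.
\item The $\delta_{ij\ell}$ are centered and iid over $(i,j)$, with variance at most
$M_\delta$.
\item The locations, the processes and the measurement errors form three independent
families. Dependence across $\ell$ is unrestricted.
\end{enumerate}
\end{assumption}

For given $K$, $X_i$ and $m_i$, let $\M$ be the class of all such models. The letters
$c$ and $C$ denote positive constants that may change from line to line. They depend
only on $K,\mu,P,L$, the constants above, and any constants in a stated condition on
the tuning parameter. In particular they do not depend on $n$, the $m_i$ or the model.

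\section{Estimation Methodology}\label{s:est}

Put $w_i=1/(nm_i)$ and $N=nm$. Since $m$ is the harmonic mean,
\begin{equation}\label{e:w}
\sum_{j\le m_i}w_i=\frac1n,\qquad \sum_{i,j}w_i^2=\frac1N .
\end{equation}
For $\lambda>0$, the estimator of RSK is the unique minimizer of a strongly convex
quadratic,
\begin{equation}\label{e:est}
\hat\beta_\ell=\mathop{\rm arg\,min}_{b\in\K^P}\
\sum_{i,j}w_i\bigl(Y_{ij\ell}-X_i^\top b(u_{ij})\bigr)^2+\lambda\|b\|_\K^2 .
\end{equation}
The loss of this or any other estimator is
$R_n=\sum_\ell\|\hat\beta_\ell-\beta_\ell\|^2$.

\section{Theoretical Results}\label{s:theo}

Theorems \ref{t:low}--\ref{t:up} correspond to the results with the same numbers in
RSK. The first and the third together form the minimax theorem.

\subsection{Lower Bound}

Let $\bar m=n^{-1}\sum_im_i$ and $\bar a_n=(n\bar m)^{-2h/(2h+1)}+n^{-1}$.

\begin{thm}\label{t:low}
For every estimator and every $\epsilon>0$,
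\[
\inf_{M\in\M}\PP_M(R_n\le\epsilon\,\bar a_n)\le C\epsilon^{1/4}.
\]
If $\bar m\asymp m$, the same holds with $a_n$ in place of $\bar a_n$.
\end{thm}

The proof is in Appendix \ref{a:low}. The display in RSK has a supremum over $\M$, but
their discussion shows that the worst case, and hence the infimum, is meant. The
supremum equals one for the estimator $\hat\beta=0$.

\subsection{Upper Bound}

We begin with a bound for a general tuning parameter.

\begin{thm}\label{t:gen}
If $nm\lambda\ge c_0>0$, then the estimator \eqref{e:est} satisfies
\begin{equation}\label{e:gen}
\sup_{M\in\M}\E_MR_n\le C\Bigl(\lambda+\frac{1}{nm\,\lambda^{1/(2h)}}+\frac1n\Bigr).
\end{equation}
\end{thm}

The first two terms are balanced by the following choice of $\lambda$.

\begin{thm}\label{t:up}
If $\lambda\asymp(nm)^{-2h/(2h+1)}$, then for every $\epsilon>0$ the estimator
\eqref{e:est} satisfies
\[
\sup_{M\in\M}\PP_M(R_n\ge\epsilon^{-1}a_n)\le C\epsilon^{1/3}.
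\]
\end{thm}

Theorem \ref{t:up} follows from Theorem \ref{t:gen}, but it has the shorter direct
proof given in Appendix \ref{a:up}.

RSK state \eqref{e:gen} as an $O_P$ bound, under the condition that
$nm\lambda^{\delta+1/(2h)}\to\infty$ for some $\delta>1/(2h)$. When $h=1$, that
condition implies ours. When $h>1$ it also admits $\lambda=(nm)^{-\gamma}$ for
$1<\gamma<h$, and it always forces $\lambda\ge(nm)^{-h}$ eventually. The additional
sequences have to be excluded.

\begin{prop}\label{p:ex}
Let $h>1$ and $m_i\equiv1$. Suppose that $\lambda=\lambda_n\ge n^{-h}$ for large $n$
and $\liminf_nn\lambda_n=0$. Then there are a kernel on the circle and a model
satisfying Assumption \ref{a:main} for which $R_n$ is not
$O_P(\lambda+n^{-1}\lambda^{-1/(2h)}+n^{-1})$.
\end{prop}

The discrepancy can be traced to Step 3 of Appendix B in RSK. There the sum
$\sum_k\tau_k^{1-\alpha}(\tau_k+\lambda)^{-2}$ is given the order
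$\lambda^{-\alpha-1/(2h)}$, whereas its order is $\lambda^{-1-\alpha-1/(2h)}$. Theorems
\ref{t:low} and \ref{t:up} show that their minimax rate is unaffected.

\subsection{Interpreting the rate}

Each term of \eqref{e:gen} has a visible source in the proof. The penalty contributes
$\lambda$. Given the error processes, the observations are independent, and each of
about $\lambda^{-1/(2h)}$ effective coordinates contributes a variance of order
$1/(nm)$. What remains is the average $n^{-1}\sum_iX_i\vep_{i\ell}$. Bessel's inequality
bounds its contribution by $C/n$ over all coordinates at once, which is why the
processes need no smoothness. This last term dominates $a_n$ once
$m\gtrsim n^{1/(2h)}$.

For the Sobolev space of order $s>d/2$ on a compact $d$-dimensional Riemannian
manifold, RSK deduce from Weyl's law that $h=s/d$. We do not use this fact in any
proof. Since we need only $h>1/2$, it gives the rate $(nm)^{-2s/(2s+d)}+n^{-1}$ for
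every such $s$.

\section{Conclusions}

The minimax rate for model \eqref{e:model} can be derived from second moments alone,
without inverse operators, concentration inequalities or packing sets. The geometry of
the domain enters only through the eigenvalues of the kernel. As in RSK, the two bounds
match when the arithmetic and harmonic means of the $m_i$ are comparable. Each bound
separately holds for arbitrary $m_i$.

\begin{thebibliography}{99}\small
\bibitem[Bousquet and Elisseeff(2002)]{BE}
O.~Bousquet and A.~Elisseeff. Stability and generalization.
\emph{J. Mach. Learn. Res.} 2, 499--526, 2002.
\bibitem[Cai and Yuan(2011)]{CY}
T.~T. Cai and M.~Yuan. Optimal estimation of the mean function based on discretely
sampled functional data: phase transition. \emph{Ann. Statist.} 39, 2330--2355, 2011.
\bibitem[Caponnetto and De~Vito(2007)]{CDV}
A.~Caponnetto and E.~De~Vito. Optimal rates for the regularized least-squares
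algorithm. \emph{Found. Comput. Math.} 7, 331--368, 2007.
\bibitem[Chen et~al.(2016)]{CGZ}
X.~Chen, A.~Guntuboyina and Y.~Zhang. On Bayes risk lower bounds.
\emph{J. Mach. Learn. Res.} 17, 2016. arXiv:1410.0503.
\bibitem[Duchi and Wainwright(2013)]{DW}
J.~C. Duchi and M.~J. Wainwright. Distance-based and continuum Fano inequalities with
applications to statistical estimation. arXiv:1311.2669, 2013.
\bibitem[Guo et~al.(2017)]{GLZ}
Z.-C. Guo, S.-B. Lin and D.-X. Zhou. Learning theory of distributed spectral
algorithms. \emph{Inverse Problems} 33, 074009, 2017.
\bibitem[Gupta and Sriperumbudur(2026)]{GS}
N.~Gupta and B.~K. Sriperumbudur. Minimax optimal estimation of mean and covariance
functions with spectral regularization. arXiv:2603.18311, 2026.
\bibitem[Li and Hsing(2010)]{LH}
Y.~Li and T.~Hsing. Uniform convergence rates for nonparametric regression and principal
component analysis in functional/longitudinal data. \emph{Ann. Statist.} 38,
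3321--3351, 2010.
\bibitem[Lin et~al.(2017)]{LGZ}
S.-B. Lin, X.~Guo and D.-X. Zhou. Distributed learning with regularized least squares.
\emph{J. Mach. Learn. Res.} 18, 2017. arXiv:1608.03339.
\bibitem[Mourtada and Rosasco(2022)]{MR}
J.~Mourtada and L.~Rosasco. An elementary analysis of ridge regression with random
design. arXiv:2203.08564, 2022.
\bibitem[Reimherr et~al.(2019)]{RSK}
M.~Reimherr, B.~Sriperumbudur and H.~B. Kang. Optimal function-on-scalar regression
over complex domains. arXiv:1902.07284, 2019.
\bibitem[Steinwart and Christmann(2008)]{SC}
I.~Steinwart and A.~Christmann. \emph{Support Vector Machines}. Springer, 2008.
\bibitem[van~de Geer(2000)]{vdG}
S.~van~de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press,
2000.
\bibitem[Va\v{s}kevi\v{c}ius and Zhivotovskiy(2023)]{VZ}
T.~Va\v{s}kevi\v{c}ius and N.~Zhivotovskiy. Suboptimality of constrained least squares
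and improvements via non-linear predictors. \emph{Bernoulli} 29, 2023.
\bibitem[Yan and Yao(2026)]{YY}
S.~Yan and F.~Yao. Functional linear regression from sparse to dense designs: a
pooling-ridge method and minimax optimality. arXiv:2608.25468, 2026.
\bibitem[Zhang(2003)]{Z}
T.~Zhang. Leave-one-out bounds for kernel methods. \emph{Neural Comput.} 15,
1397--1437, 2003.
\bibitem[Zhang and Wang(2016)]{ZW}
X.~Zhang and J.-L. Wang. From sparse to dense functional data and beyond.
\emph{Ann. Statist.} 44, 2281--2321, 2016.
\end{thebibliography}

\appendix

\section{Proof of lower bound}\label{a:low}

\begin{lemma}\label{l:vol}
Let $B=\{\theta\in\R^J:|\theta|\le r\}$, and let $\PP_\theta\ll\PP_0$ be probability
laws with $\E_0(d\PP_\theta/d\PP_0)^2\le\Gamma^J$ for all $\theta\in B$. For every
estimator $\hat\theta$ and $t>0$, some $\theta\in B$ satisfies
$\PP_\theta(|\hat\theta-\theta|\le tr)\le\sqrt{\Gamma t}$.
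\end{lemma}

\begin{proof}
We may assume $\Gamma t\le1$. Whatever the value of $\hat\theta$, the ball of radius
$tr$ around it covers at most a fraction $t^J$ of $B$. By Fubini's theorem, some
$\theta\in B$ therefore has $\PP_0(|\hat\theta-\theta|\le tr)\le t^J$. By
Cauchy--Schwarz,
$\PP_\theta(|\hat\theta-\theta|\le tr)^2\le(\Gamma t)^J\le\Gamma t$.
\end{proof}

Take $q=1$ and $\beta_{11}=g_\theta=\sum_{k\le J}\theta_kv_k$. Set all other
coefficients, and all errors with $\ell>1$, equal to zero. If $r^2\le M_0^2\tau_J$, then
$\|g_\theta\|_\K\le M_0$ for all $\theta\in B$. With
$\hat\theta_k=\langle\hat\beta_{11},v_k\rangle$ we have $R_n\ge|\hat\theta-\theta|^2$.
Recall that the likelihood ratio of $N(x,\sigma^2)$ to $N(0,\sigma^2)$ has second moment
$e^{x^2/\sigma^2}$ under the latter law. We use two choices of noise.

\medskip\noindent\emph{Measurement error only.}
Let $\vep_{i1}=0$ and $\delta_{ij1}\sim N(0,M_\delta)$. Take
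$J=\lceil(n\bar m)^{1/(2h+1)}\rceil$ and
$r^2=M_0^2\tau_J\asymp(n\bar m)^{-2h/(2h+1)}$, so that $n\bar mr^2\le CJ$. By
\eqref{e:mercer}, $|g_\theta|\le\kappa M_0$, and on a bounded interval of positive $x$
we have $e^x\le1+Cx$. Hence the law $\PP_\theta$ of the data satisfies
\[
\E_0\Bigl(\frac{d\PP_\theta}{d\PP_0}\Bigr)^2
=\prod_{i,j}\int e^{X_{i1}^2g_\theta^2/M_\delta}\,d\mu
\le(1+Cr^2)^{n\bar m}\le e^{CJ}.
\]

\noindent\emph{Process error only.}
Let $\delta_{ij1}=0$ and $\vep_{i1}=\eta_iv_1$, with $\eta_i$ iid $N(0,\sigma^2)$ and
$\sigma^2=M_\vep\tau_1/\kappa^2$. This is admissible by \eqref{e:mercer}. Take $J=1$ and
$r^2=M_0^2\tau_1/n$. Then $Y_{ij1}=(X_{i1}\theta+\eta_i)v_1(u_{ij})$, so the data are a
function of the locations and the $n$ variables $X_{i1}\theta+\eta_i$. Their joint law
$\PP_\theta$ satisfies
\[
\E_0\Bigl(\frac{d\PP_\theta}{d\PP_0}\Bigr)^2
=\exp\Bigl(\frac{\theta^2}{\sigma^2}\sum_iX_{i1}^2\Bigr)\le C .
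\]

In both cases Lemma \ref{l:vol} applies with a constant $\Gamma$, and in at least one of
them $r^2\ge c\,\bar a_n$. Taking $t=(\epsilon/c)^{1/2}$ in that case proves Theorem
\ref{t:low}. \qed

\section{Proof of upper bound}\label{a:up}

By a union bound over $\ell$ it suffices to treat one coordinate, so we drop that index.
Write $e=\hat\beta-\beta$ and $\xi_{ij}=\vep_i(u_{ij})+\delta_{ij}$. Given the
locations, $\xi_{ij}$ has second moment at most $M_\vep+M_\delta$. For $f\in\K^P$ define
\[
Q_n(f)=\sum_{i,j}w_i\bigl(X_i^\top f(u_{ij})\bigr)^2,\qquad
Q(f)=\int f^\top\Sigma_Xf\,q\,d\mu\ge\frac{q_0}{\nu}\|f\|^2 ,
\]
so that $Q(f)=\E Q_n(f)$ for nonrandom $f$. With $\rho_k=\tau_k/(\tau_k+\lambda)$, put
\[
\|f\|_\lambda^2=\|f\|^2+\lambda\|f\|_\K^2=\sum_k\frac{|f_k|^2}{\rho_k},
\qquad
d_\lambda=\sum_k\rho_k\le\int_0^\infty\frac{dx}{1+c\lambda x^{2h}}
=C\lambda^{-1/(2h)} .
\]
The series below may be rearranged and integrated termwise by \eqref{e:mercer}.

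\subsection*{Step 1: The noise}

Let $z_k=\sum_{i,j}w_i\xi_{ij}v_k(u_{ij})X_i$ and
$S=(\sum_k\rho_k|z_k|^2)^{1/2}+\sqrt\lambda\,\|\beta\|_\K$. At $\hat\beta$, the
derivative of the criterion \eqref{e:est} in the direction $e$ vanishes. Together with
Cauchy--Schwarz, this gives
\begin{equation}\label{e:basic}
Q_n(e)+\lambda\|e\|_\K^2=\sum_kz_k^\top e_k-\lambda\langle\beta,e\rangle_\K
\le S\|e\|_\lambda .
\end{equation}
Condition on the processes $\vep_1,\dots,\vep_n$. The summands of $z_k$ are then
independent, and their means add up to $\langle q\bar\vep,v_k\rangle$, where
$\bar\vep=n^{-1}\sum_iX_i\vep_i$. Bound each conditional variance by the conditional
second moment and take expectations. Since $\E\,\xi_{ij}^2v_k(u_{ij})^2\le C$,
\eqref{e:w} yields
\[
\E|z_k|^2\le C/N+\E|\langle q\bar\vep,v_k\rangle|^2 .
\]
By Bessel's inequality and independence across subjects, the last terms sum over $k$ to
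at most $\E\|q\bar\vep\|^2\le C/n$. As $\rho_k\le1$,
\begin{equation}\label{e:S}
\E S^2\le C(\lambda+d_\lambda/N+1/n).
\end{equation}

\subsection*{Step 2: The locations}

We have $Q_n(f)-Q(f)=\sum_{k,k'}f_k^\top\Delta_{kk'}f_{k'}$, where
\[
\Delta_{kk'}=\sum_{i,j}w_i\Bigl[v_k(u_{ij})v_{k'}(u_{ij})-\int v_kv_{k'}q\,d\mu\Bigr]
X_iX_i^\top .
\]
Let $D^2=\sum_{k,k'}\rho_k\tau_{k'}|\Delta_{kk'}|^2$. By Cauchy--Schwarz,
\begin{equation}\label{e:dev}
|Q_n(f)-Q(f)|\le D\,\|f\|_\lambda\|f\|_\K\qquad\text{for all }f\in\K^P .
\end{equation}
The summands of $\Delta_{kk'}$ are independent and centered, so \eqref{e:w} gives
$\E|\Delta_{kk'}|^2\le CN^{-1}\int v_k^2v_{k'}^2\,d\mu$. Summing over $k'$ first and
using \eqref{e:mercer},
\begin{equation}\label{e:D}
\E D^2\le\frac CN\sum_k\rho_k\int v_k^2\sum_{k'}\tau_{k'}v_{k'}^2\,d\mu
\le\frac{Cd_\lambda}{N}.
\end{equation}

\subsection*{Step 3: A quadratic inequality}

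Let $x=\|e\|_\lambda$ and $c=\min(1,q_0/\nu)$. By \eqref{e:basic} and \eqref{e:dev},
\[
cx^2\le Q(e)+\lambda\|e\|_\K^2\le Sx+Dx\|e\|_\K .
\]
Since $Q_n\ge0$, \eqref{e:basic} also gives $\|e\|_\K^2\le Sx/\lambda$. Therefore
\begin{equation}\label{e:quad}
cx\le S+D\sqrt{Sx/\lambda}\le S+\frac{cx}{2}+\frac{SD^2}{2c\lambda},
\qquad\text{and so}\qquad
\|e\|\le x\le CS\Bigl(1+\frac{D^2}{\lambda}\Bigr).
\end{equation}
For $\lambda\asymp N^{-2h/(2h+1)}$ we have $d_\lambda/N\le C\lambda$, so
$\E S^2\le Ca_n$ and $\E D^2\le C\lambda$. Let $t\ge1$. By Markov's inequality, with
probability at least $1-2/t$ both $S^2\le Cta_n$ and $D^2\le Ct\lambda$, and then
$\|e\|^2\le Ct^3a_n$. Take $t$ to be a small multiple of $\epsilon^{-1/3}$; if that is
less than one, the claim is trivial. This proves Theorem \ref{t:up}. \qed

\section{Other values of the tuning parameter}\label{a:gen}

\subsection*{Proof of Theorem \ref{t:gen}}

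We keep Step 1 and replace Steps 2 and 3 by deleting one observation at a time. The
method is that of \citet{BE}, \citet{Z}, \citet{MR} and \citet{VZ}, adapted here to
unequal weights and dependent errors.

Let $\eta=1/(2\nu P\zeta^2)$ and $G=\{i:m_i\ge\eta m\}$. Since $\sum_i1/m_i=n/m$, at
most $\eta n$ subjects lie outside $G$. Thus
\begin{equation}\label{e:G}
\frac1n\sum_{i\in G}X_iX_i^\top\succeq\frac1{2\nu}I,
\qquad w_i\le\frac CN\le C\lambda\quad\text{for }i\in G .
\end{equation}
For $a=(i,j)$ write $w_a=w_i$ and $\phi_a=X_iK(u_{ij},\cdot)\in\K^P$. Then
$\langle\phi_a,f\rangle_\K=X_i^\top f(u_{ij})$ and $\|\phi_a\|_\K\le C$. On $\K^P$ define
\[
T=\sum_aw_a\,\phi_a\otimes\phi_a,\qquad A=T+\lambda I,\qquad
H_a=w_a\langle\phi_a,A^{-1}\phi_a\rangle_\K\in[0,1].
\]
The normal equation is $Ae=\sum_aw_a\xi_a\phi_a-\lambda\beta$.

Fix $a=(i,j)$ with $i\in G$. Let $A_a=A-w_a\phi_a\otimes\phi_a$, and let $e^a$ solve the
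normal equation with the term $a$ deleted from both sides. Subtracting the two
equations gives
\[
A_a(e-e^a)=w_a\hat\xi_a\phi_a,\qquad \hat\xi_a=\xi_a-\langle\phi_a,e\rangle_\K .
\]
Since $A_a\succeq\lambda I$ and $w_a\le C\lambda$, we have $A\preceq CA_a$, and hence
$A_a^{-1}\preceq CA^{-1}$. It follows that
\[
\|e-e^a\|_\K^2\le\lambda^{-1}w_a^2\hat\xi_a^2\langle\phi_a,A_a^{-1}\phi_a\rangle_\K
\le C\hat\xi_a^2H_a .
\]
As $H_a\le1$ depends only on the locations,
$\E\|e-e^a\|_\K^2\le C\E[H_a+\langle\phi_a,e\rangle_\K^2]$.

Now $e^a$ is independent of $u_{ij}$, so
$q_0\E\|X_i^\top e^a\|^2\le\E\langle\phi_a,e^a\rangle_\K^2$. By \eqref{e:mercer},
replacing $e^a$ by $e$ on both sides costs only constant factors and a multiple of
$\E\|e-e^a\|_\K^2$. Therefore
\[
\E\|X_i^\top e\|^2\le C\E\bigl[H_a+\langle\phi_a,e\rangle_\K^2\bigr].
\]
Multiply by $w_a$, sum over the observations of subjects in $G$, and use \eqref{e:G}:
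\[
\E\|e\|^2\le C\E Q_n(e)+\frac CN\E\sum_aH_a .
\]
Here $\sum_aH_a=\tr(A^{-1}T)$, and $A^{-1}T$ is dominated both by $I$ and by
$T/\lambda$. Compute the trace in the orthonormal basis of functions $\psi$ having
$\sqrt{\tau_k}\,v_k$ in one component and zero in the others. Since
$\E\langle\psi,T\psi\rangle_\K=Q(\psi)\le C\tau_k$, we get
\[
\E\sum_aH_a\le P\sum_k\min(1,C\tau_k/\lambda)\le Cd_\lambda .
\]
With \eqref{e:basic}, this gives
$\E\|e\|_\lambda^2\le C\E(S\|e\|_\lambda)+Cd_\lambda/N$. The left side is finite,
because \eqref{e:basic} implies $\lambda\|e\|_\K\le(\tau_1+\lambda)^{1/2}S$. Hence
$\E\|e\|_\lambda^2\le C(\E S^2+d_\lambda/N)$, and \eqref{e:S} completes the proof. \qed

\subsection*{Proof of Proposition \ref{p:ex}}

We build eigenfunctions that carry most of their norm on arcs the sample is likely to
miss. Let $\mu$ be uniform on the circle of length one. Take $q=1$, $L=P=1$, $X_i=1$,
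$\beta=0$, $\vep_i=0$, and standard normal measurement errors $\delta_i$.

Work along a subsequence on which $\omega=(n\lambda)^{1/2}\le1$ tends to zero and
$\lambda\ge n^{-h}$. Let $J=\lceil(n/\omega)^{1/(2h)}\rceil$. Then $J\to\infty$,
$J\le2\sqrt n$ and $J^{-2h}\asymp\omega/n=\lambda/\omega$. Thin the subsequence so that
the blocks of integers $(J,2J]$ are disjoint, $\lambda<(2J)^{-2h}$ always, and
$\sum n^{-1/6}\le1/8$.

A tent function on an arc of length $l$ whose square has integral $y$ has squared height
$3y/l$. Define functions $g_k$ on disjoint arcs as follows.
\begin{itemize}
\item If $k$ lies in the block belonging to $n$, then $g_k$ is a sum of two tents: a
short one with $(l,y)=(\sqrt\omega/n,\ k^{-2h}-\lambda)$, and a long one with
$(l,y)=(n^{-2/3},\ \lambda)$.
\item Otherwise $g_k$ is one tent with $(l,y)=(k^{-2}/4,\ k^{-2h})$.
\end{itemize}
The lengths total at most $4\sum n^{-1/6}+\pi^2/24<1$, and the heights tend to zero.
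So $K(u,s)=\sum_kg_k(u)g_k(s)$ is a continuous kernel with $\tau_k=k^{-2h}$, and the
$g_k$ form an orthonormal basis of $\K$.

Because the supports are disjoint, \eqref{e:est} separates. We get
$\hat\beta=\sum_k\hat b_kg_k$, where
\[
\hat b_k=\frac{n^{-1}\sum_ig_k(u_i)\delta_i}{t_k+\lambda},
\qquad t_k=\frac1n\sum_ig_k(u_i)^2 .
\]
Given the locations, the $\hat b_k$ are independent centered normals with variances
$t_k/\{n(t_k+\lambda)^2\}$.

Let $k$ lie in the block belonging to $n$. Its short arc contains a sample point with
probability at most $\sqrt\omega$. Its long arc contributes to $t_k$ a variable with
mean $\lambda$ and variance at most $3\lambda^2n^{-1/3}$. Thus $t_k/\lambda\to1$ in
probability, uniformly over the block. By Markov's inequality, with probability tending
to one at least $J/2$ indices of the block have $t_k/\lambda\in[1/2,2]$, and for these
the conditional variance is at least $c/(n\lambda)$. The law of large numbers now shows
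that, with probability tending to one,
\[
R_n=\sum_k\tau_k\hat b_k^2\ge\frac{cJ^{1-2h}}{n\lambda}
\asymp\omega^{-(1-1/(2h))}\,\frac{1}{n\lambda^{1/(2h)}} .
\]
The first factor diverges, while $n^{-1}\lambda^{-1/(2h)}\ge n^{-1}\ge\lambda$ along the
subsequence. \qed

\end{document}
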